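# Regenerative All-phononic Amplification with Unbounded Gain in Coupled Cantilever Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** In amplifiers based on nonlinear band-gap transmission, the signal pushes a bias over a threshold, so the accuracy of the bias limits the gain. We present a regime of coupled cantilever arrays without this limit. Two identical chains, with couplings of any finite range, are driven in phase just above the band. In an explicit interval of amplitudes below the transmission threshold, the evanescent wave is unstable only against counter-phase disturbances. For Newton's equations of a weakly coupled, weakly damped ladder, we prove that a generic pulse on one chain, however weak, produces the same finite response to any prescribed accuracy. Its amplitude $\sigma$ enters only through a delay of order $\log(1/\sigma)$. Neither the ladder nor the tolerance on the bias depends on $\sigma$. With the bias near the top of the interval and a timed switch-off, the response contains a self-trapped pulse that travels beyond a prescribed distance.

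## Introduction

The Fermi–Pasta–Ulam experiment [1] and the discovery of solitons that followed it [2] made anharmonic chains a standard model of nonlinear transport. Micromechanical cantilever arrays realize such chains, with several interacting neighbours per unit [3]. Geniet and Leon found that a chain driven at a forbidden frequency transmits solitons once the drive exceeds a threshold [4]. This band-gap transmission was then studied in waveguide arrays and FPU chains [5], related to a fold of the evanescent wave [6], and extended to multicomponent systems [7]. Recent simulations suggest that an instability can sometimes start the transmission before the fold is reached [8].

Malishava and Khomeriki used the threshold to design a phononic transistor [9]. Malishava extended the design to cantilever arrays with interactions of arbitrary range, and obtained a gain of about 80 in simulations [10]. In both works the signal must bridge the margin between the bias and the threshold. A gain $G$ therefore requires a bias accurate to about one part in $G$. The independence of the output from the signal, which makes the amplifier digital, is stated there without proof.

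In this article we let a symmetry keep the array quiet. We bias both chains equally and apply the signal to one of them, as a counter-phase pulse. Errors in the common bias cannot excite the counter-phase mode, while the signal excites it and grows exponentially. We prove two results for the lattice itself.

- One fixed ladder amplifies arbitrarily weak signals to a universal waveform, even when the bias error is far larger than the signal (Theorem 1).
- This waveform can be made to deliver a pulse of gap-soliton amplitude to a distant output, so the gain is unbounded (Theorem 2).

Symmetry breaking of solitons in two-mode fibres is known [11]. Amplification by symmetry breaking underlies the parametron [12] and the two-resonator amplifier of Karabalin et al. [13]. Our contribution is to bring this principle to band-gap transmission and to prove that it works in the infinite lattice.

## Deriving the Envelope Dynamics

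### Setting Up the Equations of Motion

We take the ladder of [10] with identical chains, unit masses and weak damping. For $n\ge1$,

$$
\begin{aligned}
\ddot u_n+2\gamma\dot u_n={}&\sum_{0<|j|\le N_1}\left[k_{2|j|}(u_{n+j}-u_n)+k_{4|j|}(u_{n+j}-u_n)^3\right]\\
&-k_{20}u_n-k_{40}u_n^3+k(w_n-u_n),
\end{aligned}\tag{1}
$$

and likewise with $u$ and $w$ exchanged. The displacements $u_0,w_0$ are prescribed, and sites $n<0$ are clamped at zero. All stiffnesses are nonnegative, with $k_{20}>0$ and
$$\Gamma=k_{40}+16\sum_{j\ \mathrm{odd}}k_{4j}>0 .$$

The squared frequencies of the two branches are $\omega_0^2(p)=k_{20}+2\sum_{j\ge1}k_{2j}(1-\cos jp)$ and $\omega_0^2(p)+2k$. We assume a unique, nondegenerate maximum at $p=\pi$:

$$
\Sigma(\theta):=\omega_0^2(\pi)-\omega_0^2(\pi+\theta)=|1-e^{i\theta}|^2Q(\theta),\qquad Q>0. \tag{2}
$$

Put $D=Q(0)$. The letters $\Sigma$ and $Q$ also denote the corresponding convolution operators.

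Long bonds create a boundary layer. By the Fejér–Riesz theorem, $Q=|q(e^{i\theta})|^2$ for a real polynomial $q$ with no zeros in the closed unit disc and $q(0)>0$. Define $G_n=0$ for $n<0$ and
$$\sum_{n\ge0}G_n\zeta^n=\frac{q(1)}{(1-\zeta)q(\zeta)} .$$
The generating function of $\Sigma G$ is $q(1)(1-\zeta^{-1})q(\zeta^{-1})$, so $(\Sigma G)_n=0$ for $n\ge1$. Also $G_n\to1$ exponentially, and $G_0=1/\beta$, where

$$
\beta=\frac{q(0)}{q(1)}=D^{-1/2}\exp\left(\frac1{4\pi}\int_0^{2\pi}\log Q\,d\theta\right).
$$

For nearest-neighbour chains, $\beta=1$.

Fix $\mu\in(0,1)$. For small $\epsilon$, choose the driving frequency, coupling and damping as

$$
\Omega^2=\omega_0^2(\pi)+\epsilon^2,\qquad 2k=(1-\mu)\epsilon^2,\qquad \gamma=\frac{\nu\epsilon^2}{2\Omega},\quad 0\le\nu\le1 .
$$

Set $h=\epsilon/\sqrt D$, $x_n=hn$, $T=\epsilon^2t/(2\Omega)$ and $\alpha=\sqrt{8/(3\Gamma)}$. Write
$$u_n=(-1)^n\alpha\epsilon\,(y_n^s+y_n^d),\qquad w_n=(-1)^n\alpha\epsilon\,(y_n^s-y_n^d).$$
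Then $y=(y^s,y^d)$ satisfies

$$
\ddot y+2\gamma\dot y+\Omega^2y=\epsilon^2\big(\mathcal Ay-F(y)\big),\qquad \mathcal A=\epsilon^{-2}\Sigma+\operatorname{diag}(1,\mu). \tag{3}
$$

Here $F$ is a cubic gradient of finite range. On constant sequences its components are $\frac43[(y^s+y^d)^3\pm(y^s-y^d)^3]$. We drive the boundary by $y_0=\beta^{-1}\operatorname{Re}(\mathbf b(T)e^{i\Omega t})$, with $\mathbf b\in C^3(\mathbb R;\mathbb C^2)$.

### Passing to the Envelope Limit

The envelope $\Psi=(s,d)$, with $\psi_\pm=s\pm d$, will solve

$$
i\Psi_T+i\nu\Psi-A\Psi+\mathcal N(\Psi)=0\quad(x>0),\qquad \Psi(0,T)=\mathbf b(T). \tag{4}
$$

Here $A=-\partial_x^2+\operatorname{diag}(1,\mu)$, and $\mathcal N$ has components $|\psi_+|^2\psi_+\pm|\psi_-|^2\psi_-$. On the whole line such limits are classical [14]. We need a version that includes the boundary and holds in $H^1$.

Identify a sequence on $n\ge1$ with its piecewise linear interpolant vanishing at $x=0$, and put $\langle z,z'\rangle=h\sum\bar z_n\cdot z_n'$. The *sample* of a function in $H_0^1$ is its sequence of values at the points $x_n$. Samples converge to the function in $H^1$.

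Let $A_\epsilon$ be $\mathcal A$ with zero values on $n\le0$, and set
$$\omega=(\Omega^2-\gamma^2-\epsilon^2A_\epsilon)^{1/2},\qquad \Lambda=\frac{2\Omega(\Omega-\omega)}{\epsilon^2}=\frac{2\Omega}{\Omega+\omega}\left(A_\epsilon+\frac{\gamma^2}{\epsilon^2}\right).$$
Since $k_{20}>0$, the spectrum of $\omega$ lies in $[c,\Omega)$ for some $c>0$ independent of $\epsilon$.

Fix a smooth, compactly supported $\chi$ equal to 1 near 0, and put
$$Y_n=G_n\chi(x_n)\operatorname{Re}(\mathbf be^{i\Omega t}),\qquad r=y-Y,\qquad z=e^{-i\Omega t}\big[r-i\omega^{-1}(\dot r+\gamma r)\big].$$
Then $r=\operatorname{Re}(ze^{i\Omega t})$, and (3) is exactly equivalent to

$$
z_T=-(\nu+i\Lambda)z+2i\Omega\,\omega^{-1}e^{-i\Omega t}\big[f+F(Y+r)-F(Y)\big], \tag{5}
$$

where $f=\epsilon^{-2}(\ddot Y+2\gamma\dot Y+\Omega^2Y)-\mathcal AY+F(Y)$.

We call the ladder *$\delta$-close* to $\Psi$ if $|\mathbf b-\Psi(0)|\le\delta$ and $\|z-(\Psi-\chi\Psi(0))\|_{H^1}\le\delta$. In that case, uniformly in $n$,
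$$y_n=G_n\operatorname{Re}\big(\Psi(x_n)e^{i\Omega t}\big)+O(\delta)+o(1).$$
Throughout, $o(1)$ refers to $\epsilon\to0$ unless stated otherwise.

**Lemma 1.** *Let $\Psi$ be an $H^1$ solution of (4) on a bounded interval. If the ladder is initially $o(1)$-close to $\Psi$, it remains so on that interval. On a neighbourhood of these data, $z$ is a $C^2$ function of its initial value and of $\mathbf b\in C^3$. The size of the neighbourhood and the $C^2$ bounds are independent of $\epsilon$.*

*Proof.* We treat the terms of (5) in turn.

*Linear part.* With $\nabla$ the difference quotient,
$$\langle A_\epsilon z,z'\rangle=\langle D^{-1}Q\nabla z,\nabla z'\rangle+\langle\operatorname{diag}(1,\mu)z,z'\rangle .$$
By (2), this is uniformly equivalent to the $H^1$ inner product. Shifts by $O(h)$ tend strongly to the identity in $L^2$. Hence this form converges to the form of $A$ when one argument converges weakly and the other strongly.

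If $f_\epsilon\to f$ in $L^2$, it follows that $A_\epsilon^{-1}f_\epsilon\to A^{-1}f$ weakly in $H_0^1$. The form norms converge too, so the convergence is strong. By Stone–Weierstrass and density, $\varphi_\epsilon(A_\epsilon)\to\varphi(A)$ strongly on $H_0^1$ whenever the continuous functions $\varphi_\epsilon$ are uniformly bounded and converge locally uniformly to $\varphi$. In particular $\Omega\omega^{-1}\to1$ and $e^{-i\Lambda T}\to e^{-iAT}$, locally uniformly in $T$.

*Forcing.* Where $\chi$ is locally equal to 1, $\Sigma(G\chi)=0$. Elsewhere $G-1$ is exponentially small in $1/h$. Thus $\epsilon^{-2}\Sigma(G\chi)\to-\chi''$ in $L^2$. Consequently $f=\sum_{j=\pm1,\pm3}f_j(T)e^{ij\Omega t}$, with coefficients converging in $C^1_TL^2$.

Integrate each term by parts in Duhamel's formula. This produces the operator $[\nu+2i\Omega\epsilon^{-2}(j\Omega-\omega)]^{-1}$ from $L^2$ to $H_0^1$. Its norm is $O(\epsilon)$ for $j\ne1$. For $j=1$ it converges strongly to $(\nu+iA)^{-1}$.

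*Nonlinearity.* The difference $F(Y+r)-F(Y)$ is a sum of products of shifts of $Y$ and $r$, each containing a factor $r$. A shift of $Y$ is a smooth sequence plus a layer $l_n$ decaying exponentially in $n$. Since $|r_n|^2\le nh\|r_x\|_{L^2(0,nh)}^2$,
$$\|lr\|_{H^1}^2\le C\sum_n n|l_n|^2\|r_x\|^2_{L^2(0,nh)} .$$
This is at most $C\|r\|_{H^1}^2$, and it tends to zero on convergent families. The same inequality shows that shifts are bounded and tend strongly to the identity on $H_0^1$. As $H^1$ is an algebra, the nonlinearity is a polynomial map on $H_0^1$ with uniform bounds.

Insert the sample of $\Psi-\chi\mathbf b$ into the nonlinear Duhamel term. Its Fourier coefficients in $\Omega t$ converge in $C_TH_0^1$, and the oscillating ones disappear by the Riemann–Lebesgue lemma. The mean of $2e^{-i\theta}F(\operatorname{Re}\Psi e^{i\theta})$ tends to $\mathcal N(\Psi)$. So the sample satisfies the integral form of (5) up to $o(1)$. Gronwall's inequality, applied to (5) and to its first two variations, finishes the proof. ∎

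The same Duhamel formula gives local well-posedness of (4), with smooth dependence on the initial state, $\mathbf b$ and $\nu$. Lemma 1 is uniform over compact families of data, and its bounds are uniform in $\nu$. By the uniform $C^2$ bounds, directional derivatives of the solution converge as well.

### Finding the Unstable Wave

Let $\nu=0$ and $\mathbf b=(a,0)$. For $0\le a\le1$ the evanescent wave is $(\phi_a,0)$, with
$$\phi_a=\operatorname{sech}(x+x_a),\qquad \operatorname{sech}x_a=a,\quad x_a\ge0,$$
and $\phi_0=0$. Its fold $a=1$ corresponds to the driving amplitude
$$A_{\rm th}=\alpha\epsilon/\beta .$$

The linearization at a stationary state $(\phi,0)$ has the quadratic Hamiltonian

$$
\mathcal B(z)=\langle Az,z\rangle-\int\big(4|\phi|^2|z|^2+2\operatorname{Re}(\bar\phi^2z\cdot z)\big)dx. \tag{6}
$$

For $\phi=\phi_a$, the real and imaginary parts of each component are governed by the Dirichlet operators
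$$\mathcal L_\pm=-\partial_x^2+\varkappa^2-(4\pm2)\phi_a^2 ,$$
with $\varkappa=1$ for $s$ and $\varkappa=\sqrt\mu$ for $d$. The linearized equations are $\operatorname{Re}z_T=\mathcal L_-\operatorname{Im}z$ and $\operatorname{Im}z_T=-\mathcal L_+\operatorname{Re}z$. Define

$$
a_c=\left[1-\frac{\big(\sqrt{12-3\mu}-3\sqrt\mu\big)^2}{36}\right]^{1/2}<1. \tag{7}
$$

**Lemma 2.** *On the $s$-component, $\mathcal B$ is coercive for $a<1$ and nonnegative for $a=1$. On the $d$-component it is coercive for $a<a_c$.*

*For $a_c<a\le1$, the $d$-component has eigenvectors $e_\pm=e_1\pm ie_2$ with eigenvalues $\pm\lambda$, where $\lambda>0$ and $2\int e_1e_2=1$. The form $\mathcal B$ is nondegenerate on their span and coercive on its $\mathcal B$-orthogonal complement. Moreover $e_+'(0)\ne0$.*

*Proof.* Put $\vartheta=\tanh(x+x_a)$. Substitution shows that the decaying solutions of $\mathcal L_-f=0$ and $\mathcal L_+f=0$ are, respectively,
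$$e^{-\varkappa x}(\vartheta+\varkappa),\qquad e^{-\varkappa x}(3\vartheta^2+3\varkappa\vartheta+\varkappa^2-1).$$
By Sturm's theorem, their zeros in $x>0$ count the negative eigenvalues. A zero at $x=0$, where $\vartheta=\sqrt{1-a^2}$, gives a kernel.

Thus $\mathcal L_-$ is always coercive, and the claims for $s$ follow. For $d$, the quadratic has one positive root, $\sqrt{1-a_c^2}$. So $\mathcal L_+$ is coercive for $a<a_c$. For $a>a_c$ it has one negative eigenvalue and no kernel.

In the latter case, minimize $\langle\mathcal L_+f,f\rangle/\langle\mathcal L_-^{-1}f,f\rangle$. The inequality $\|f\|_2^2\le\|f\|_{H^1}\|f\|_{H^{-1}}$ bounds normalized minimizing sequences. The potential term is compact, so a negative minimum $-\lambda^2$ is attained at some $e_1$. Take $e_2=\lambda\mathcal L_-^{-1}e_1$ and normalize.

Then $\mathcal B(e_\pm)=0$ and $\mathcal B(e_+,e_-)=-\lambda$. The span therefore uses up the only negative direction of $\mathcal B$. Finally, $e_+(0)=e_+'(0)=0$ would force $e_+=0$ by uniqueness for ordinary differential equations. ∎

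We regard $e_\pm$ as vectors with zero $s$-component. The coordinate along $e_+$ is $\xi=\operatorname{Im}\int e_+d\,dx$. If the linearized $d$-equation has boundary value $g(T)$, integration by parts gives $\xi_T=\lambda\xi+\operatorname{Re}(e_+'(0)g)$. A signal therefore acts through the nonzero linear functional

$$
\ell(g)=\int e^{-\lambda T}\operatorname{Re}\big(e_+'(0)g(T)\big)\,dT. \tag{8}
$$

For $a_c<a<1$, Lemma 2 bounds the linearized group by $Ce^{\lambda T}$ for $T\ge0$. The same bound holds at $a=1$. Indeed, in the $s$-component, conservation of $\mathcal B$ bounds $\operatorname{Im}z$ in $H^1$. Since
$$\partial_T\|z\|_2^2=8\int\phi_1^2\operatorname{Re}z\operatorname{Im}z ,$$
this component grows at most linearly. By bounded perturbation, the bound $Ce^{3\lambda T/2}$ holds locally uniformly in $a\in(a_c,1]$, and the simple eigenvalue $\lambda$ and its eigenvector vary continuously.

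Duhamel's formula from $T=-\infty$ is then a contraction, with weight $e^{2\lambda T}$, for the correction to $e^{\lambda T}e_+$. It yields the *unstable wave*

$$
\Psi_a(T)=(\phi_a,0)+e^{\lambda T}e_++O(e^{2\lambda T})\quad\text{in }H^1,\qquad T\to-\infty, \tag{9}
$$

which depends continuously on $a\in(a_c,1]$. Its *mirror image* is obtained by $d\mapsto-d$, that is, by exchanging the chains.

### Following the Wave into the Array

In this subsection $\nu=0$ and $\mathbf b=(b(T),0)$. Let $p=(p_s,p_d)=\Psi_x(0,T)$, and define
$$M=\int|\Psi|^2,\qquad P=\operatorname{Im}\int\bar\Psi\cdot\Psi_x,$$
$$E=\int\Big(|\Psi_x|^2+|s|^2+\mu|d|^2-\tfrac12|\psi_+|^4-\tfrac12|\psi_-|^4\Big).$$
Integration by parts gives

$$
\begin{gathered}
M_T=2\operatorname{Im}(\bar bp_s),\qquad E_T=-2\operatorname{Re}(\bar b_Tp_s),\\
P_T=|p|^2-|b|^2+|b|^4-\operatorname{Im}(\bar bb_T).
\end{gathered}\tag{10}
$$

Such identities are standard for the forced scalar equation [15]. They extend from $H^2$ to $H^1$ solutions by approximation, with $p\in L^2_{\rm loc}$.

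They also give global existence. The Gagliardo–Nirenberg inequality yields $\|\Psi_x\|_2^2\le2E+C(1+M^3)$, and hence $|P|\le C(1+M^2+|E|)$. On an interval of length $\theta\le1$, the number $N=\|p\|_{L^2}$ therefore obeys $N^2\le C_0+CN+C\theta N^2$. Only $C_0$ depends on the initial state, so this bounds the solution on successive intervals of fixed length.

For constant $b=0$ or $b=1$, the energy $E$ is constant and $P_T=|p|^2\ge0$. This monotonicity drives the emission.

**Lemma 3.** *If $b\equiv0$ or $b\equiv1$ for large $T$, and $M$ is bounded, then $\Psi(T)\to(b\operatorname{sech}x,0)$ locally uniformly as $T\to\infty$.*

*Proof.* We first prove unique continuation by the Carleman method (cf. [16]). Suppose that $r\in L^\infty((-3,3);H^1(\mathbb R))$ vanishes for $x<0$ and satisfies $|ir_T+r_{xx}|\le C|r|$. We claim that $r(\cdot,0)=0$.

For $X>2$, put $\varphi=\frac12[(x-X)^2-X^2T^2]$. The operator $e^{\tau\varphi}(i\partial_T+\partial_x^2)e^{-\tau\varphi}$ has symmetric part $i\partial_T+\partial_x^2+\tau^2\varphi_x^2$ and skew part $-2\tau\varphi_x\partial_x-\tau-i\tau\varphi_T$. Their commutator is
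$$-4\tau\partial_x^2+4\tau^3(x-X)^2-\tau X^2 .$$

Take a cutoff $\theta$ equal to 1 for $x\le X-2$, $|T|\le1$, and supported in $x\le X-1$, $|T|\le2$. On $x\ge0$, its derivatives are supported where $\varphi\le2$. Applying the commutator bound to $e^{\tau\varphi}\theta r$, after mollification, gives
$$(4\tau^3-\tau X^2-C)\,\|e^{\tau\varphi}\theta r\|_2^2\le C_Xe^{4\tau}.$$
Letting $\tau\to\infty$ shows that $r(x,0)=0$ for $x<X-2$. Since $X$ is arbitrary, the claim follows.

Now $\Psi$ is bounded in $H^1$, so $P$ is bounded and $\int^\infty|p|^2dT<\infty$. Extend $r=\Psi-(b\operatorname{sech}x,0)$ by zero to $x<0$. Then
$$ir_T+r_{xx}=p\,\delta_0+O(|r|).$$
By Arzelà–Ascoli, every sequence of translates $r(\cdot,T_n+\cdot)$ with $T_n\to\infty$ has a locally uniformly convergent subsequence. The delta term vanishes in the limit, so the limit is zero by the claim. ∎

We also need to remove the bias without launching a pulse when there is no signal.

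**Lemma 4.** *For every $\delta>0$ there is $b_{\rm off}\in C^3$, equal to 1 for $T\le0$ and to 0 for large $T$, such that the solution starting from $(\phi_1,0)$ satisfies $|s|\le\operatorname{sech}x+\delta$ for all $T\ge0$.*

*Proof.* Solve $is_T+s_{xx}-s+2|s|^2s=0$ on the whole line, with initial value $(1+ivf(x))\operatorname{sech}x$. Here $f\in C_c^\infty(-\infty,0)$ is real and $\int f'\operatorname{sech}^2x=-1$, so the momentum is $-v$.

By orbital stability [17], for small $v>0$ the solution stays within $Cv$ in $H^1$ of a phase multiple of $\operatorname{sech}(x-X(T))$. The centre $X$ is continuous, with $X(0)=O(v)$.

Fix a large $X_0$, and let $I=\int R_0\tanh(x/R_0)|s|^2$. While $|X|\le X_0$,
$$I_T=-2v-2\operatorname{Im}\int\tanh^2(x/R_0)\,\bar ss_x\le-v ,$$
provided $R_0$ is large and then $v$ is small. This is because the unperturbed soliton carries no current and is localized where the weight is small.

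Up to $O(R_0v)$, the quantity $I$ is an odd increasing function of $X$, and $I$ is bounded. Hence $X$ stays below a bound that tends to zero with $v$, and it reaches $-X_0$ at a finite time $T_*$. At that time $\|s\|_{H^1(x>0)}\le C(v+e^{-X_0})$.

Take $b_{\rm off}(T)=s(0,T)$ on $[0,T_*]$. It joins smoothly to 1, since the initial value equals $\operatorname{sech}x$ near 0. The conservation laws of the cubic equation [18] bound every Sobolev norm of $s$ uniformly in $T$ and $v$. By interpolation, $b_{\rm off}$ and its first three derivatives are small at $T_*$.

Continue $b_{\rm off}$ to zero in unit time with small $C^3$ norm. The solution stays small during this time by continuous dependence, and afterwards by conservation of $E$. ∎

Write $m(\Psi)=\max(|\psi_+|,|\psi_-|)$ for the larger of the two chain amplitudes.

**Proposition 5.** *Fix $0<\mu'<\mu$, $L_1>0$ and $b_{\rm off}$. At least one of the following holds.*

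*(A) The wave $\Psi=\Psi_1$ converges locally uniformly to $(\phi_1,0)$ and satisfies*

$$
\liminf_{T\to\infty}\ \sup_{x\ge R}m(\Psi(x,T))\ge\sqrt{\mu'}\qquad\text{for every }R. \tag{11}
$$

*(B) There is an interval of length $L_1$ in $T>0$ such that, if the switch-off is applied to $\Psi_1$ starting at any time in it, the solution converges locally uniformly to zero and satisfies (11).*

In either case a pulse leaves the boundary and never disperses.

*Proof.* Put $c=\mu-\mu'$. If $\sup m^2\le\mu'$, the quartic energy density is at most $\mu'|\Psi|^2$. Therefore

$$
\sup m^2\le\mu'\quad\Longrightarrow\quad E\ge\|\Psi_x\|_2^2+cM\ge\max(cM,\,2\sqrt c\,P). \tag{12}
$$

Along $\Psi_1$ we have $E=E(\phi_1,0)$ and $P(T)=\int_{-\infty}^T|p|^2$. Moreover $P>0$. Otherwise the unique continuation in Lemma 3 would give $\Psi_1=(\phi_1,0)$ at early times, contradicting (9).

Suppose first that $M$ is bounded. By Lemma 3, $r=\Psi_1-(\phi_1,0)$ tends to zero locally uniformly and weakly in $H^1$. Thus $E(r)\to0$, while $\liminf P(r)\ge P(\Psi_1(0))>0$. By (12), $\sup m(r)^2>\mu'$ for large $T$. The supremum is attained at points tending to infinity, which proves (A).

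Suppose now that $M$ is unbounded. There are intervals of length $L_1$ on which $\max(M,P)$ is arbitrarily large. This is clear if $P\to\infty$. Otherwise $p\in L^2(\mathbb R)$, and $M$ varies by at most $C\sqrt{L_1}$ on any such interval.

Start the switch-off with values $M_1$ and $P_1>0$, and let $N$ be the $L^2$ norm of $p$ during it. At its end, (10) gives
$$E\le C+CN,\qquad M\ge M_1-CN,\qquad P\ge P_1+N^2-C,$$
where $C$ depends only on $b_{\rm off}$. If $N$ exceeds a fixed constant, then $E<2\sqrt c\,P$. If it does not, then $E<\max(cM,2\sqrt c\,P)$ as soon as $\max(M_1,P_1)$ is large enough.

Afterwards $E$ and $M$ are constant and $P$ is nondecreasing. So (12) gives $\sup m^2>\mu'$ at all later times. Together with Lemma 3, this proves (B). ∎

## Operating the Amplifier

### Parameters and Driving

Condition (2) holds for nearest-neighbour chains with $k_{21}>0$. It also holds for the six-neighbour chain no. 2 of [10], for which
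$$
\begin{aligned}
Q=0.8107+2(&-0.2275\cos\theta+0.0343\cos2\theta-0.0336\cos3\theta\\
&+0.0060\cos4\theta-0.0106\cos5\theta)\ge0.1867 .
\end{aligned}
$$
The operating interval $(a_c,1)$ has $a_c=\cos(\pi/10)\approx0.951$ at $\mu=1/4$. As $\mu\to0$, $a_c\to\sqrt{2/3}\approx0.816$.

The ladder starts from rest and is driven by

$$
u_0=A_{\rm th}\operatorname{Re}\big[(b_0+\eta)e^{i\Omega t}\big],\qquad
w_0=A_{\rm th}\operatorname{Re}\big[(b_0+\eta-2\sigma g)e^{i\Omega t}\big]. \tag{13}
$$

The three ingredients are functions of $T$:

- The nominal bias $b_0$ rises from 0 to $a$ in a finite ramp ending before $T=0$.
- The bias error $\eta$ is any complex function that vanishes before the ramp and has $\|\eta\|_{C^3}\le\eta_0$.
- The signal has shape $g\in C_c^\infty((0,1);\mathbb C)$ and amplitude $\sigma$.

In the earlier notation, $\mathbf b=(b_0+\eta-\sigma g,\ \sigma g)$.

### Combining the Linear Estimates

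As $\sigma\to0$ the waiting time diverges, so Lemma 1 alone is not enough. We need a bound on the lattice dynamics that can be iterated indefinitely.

Fix $a\in(a_c,1)$. For small $\nu$, Lemma 2 and the implicit function theorem give stationary states $(\phi_{a',\nu},0)$ of (4) for $0\le a'\le a$, with $\phi_{a',\nu}=\phi_{a'}+O(\nu)$. Let $z^*$ be the sample of $(\phi_{a,\nu}-a\chi,0)$, and let $e$ be the sample of $e_+$.

For constant $\mathbf b$, equation (5) has slow period $\Delta=\pi\epsilon^2/(2\Omega^2)$. A *step* consists of $\lfloor1/\Delta\rfloor$ such periods. Let $J$ be the derivative at $z^*$ of the step map with $\mathbf b=(a,0)$.

**Lemma 6.** *Let $\nu>0$ be small, and then let $\epsilon$ be small. There are a splitting $z=\xi e+z^\perp$ and a norm $\|z\|_*=|\xi|+\|z^\perp\|_*$, uniformly equivalent to the $H^1$ norm, with the following properties.*

*(a) Up to $O(\nu)$ in operator norm, $J$ multiplies $\xi$ by $e^\lambda$ and acts on $z^\perp$ with norm at most 1.*

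*(b) On the $s$-component, $\|J\|_*\le e^{-\nu/2}$.*

*(c) On convergent families, $\xi$ converges, up to $O(\nu)$, to the coordinate along $e_+$.*

*Proof.* Put $V(t)=F'(Y+\operatorname{Re}(z^*e^{i\Omega t}))$, a bounded symmetric operator. Let $U$ be the period map of
$$z_T=-i\Lambda z+2i\Omega\omega^{-1}e^{-i\Omega t}V(t)\operatorname{Re}(ze^{i\Omega t}),$$
and let $U_1=U^{\lfloor1/\Delta\rfloor}$. By Lemma 1, the solution through $z^*$ stays $o(1)$-close to $z^*$ for one step. Hence $J=e^{-\nu}U_1+o(1)$ in operator norm.

Since $V$ is symmetric, $U$ preserves $\operatorname{Im}\langle\omega z,z'\rangle$. As in Krein's theory of periodic Hamiltonian systems [19], it therefore preserves exactly the real quadratic form
$$B(z)=-(\Omega\Delta)^{-1}\operatorname{Im}\langle\omega z,Uz\rangle .$$

For $0\le T\le\Delta$ we have $\|(e^{i\Lambda T}-1)z\|_2\le C\epsilon\|z\|_{H^1}$. Duhamel's formula thus gives
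$$B(z)=B_0(z)-\frac2\Delta\int_0^\Delta\langle r,Vr\rangle\,dT+O(\epsilon)\|z\|_{H^1}^2,$$
where $r=\operatorname{Re}(ze^{i\Omega t})$ and
$$B_0(z)=\Big\langle\frac{\omega\sin\Lambda\Delta}{\Omega\Delta}z,z\Big\rangle .$$

The spectrum of $\Lambda\Delta=\pi(1-\omega/\Omega)$ is positive and stays away from $\pi$. So $B_0$ is uniformly equivalent to $\|z\|_{H^1}^2$, and it converges to the form of $A$ as in Lemma 1.

The entries of $V$ are bounded and decay uniformly as $x\to\infty$. The $V$-term therefore converges along weakly convergent sequences in $H_0^1$. Its limit is the potential term of (6) with $\phi=\phi_{a,\nu}$. Thus, if $z_\epsilon\rightharpoonup z$ and $\tilde z_\epsilon$ is the sample of $z$,
$$B(z_\epsilon)=\mathcal B(z)+B_0(z_\epsilon-\tilde z_\epsilon)+o(1).$$
The associated bilinear forms converge when one argument converges weakly and the other strongly.

Lemma 2 now shows that $B$ is uniformly nondegenerate on the span of the samples $e,e^-$ of $e_+,e_-$. It also shows that $B$ is uniformly coercive on the $B$-orthogonal complement. Write $z=\xi e+\xi_-e^-+z^s+z^c$, where $z^s$ and $z^c$ are the $s$- and $d$-parts of that complement. Set
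$$\|z\|_*=|\xi|+|\xi_-|+B(z^s)^{1/2}+B(z^c)^{1/2}.$$
This gives (c). Property (b) follows because $U_1$ preserves both the $s$-component and $B$.

By Lemma 1, $U_1e=e^\lambda e+O(\nu)$ and $U_1e^-=e^{-\lambda}e^-+O(\nu)$. Invariance of $B$ then gives
$$B(U_1z^c,e)=e^{-\lambda}B(z^c,e)+O(\nu)\|z^c\|_*=O(\nu)\|z^c\|_* ,$$
and similarly for $e^-$. So $U_1z^c$ lies in the complement up to $O(\nu)\|z^c\|_*$. Since $B(U_1z^c)=B(z^c)$, this proves (a). ∎

### The Amplification Scenario

**Theorem 1.** *Let $a\in(a_c,1)$ and $\ell(g)>0$. Fix $\delta,L>0$ and $K\ge1$. For every sufficiently small $\nu>0$ there are a ramp and $\epsilon_0,\eta_0,\sigma_0>0$ such that, for every $\epsilon<\epsilon_0$ and every admissible bias error, the solution of (1), (13) has these properties.*

*(i) Without a signal, $u\equiv w$, and the ladder is $\delta$-close to $(\phi_a,0)$ for all $T\ge0$.*

*(ii) For every $\sigma\in(0,\sigma_0]$ there is a time $T_\sigma$ with*
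$$\left|\frac{\lambda T_\sigma}{\log(1/\sigma)}-1\right|\le\delta$$
*such that any signal amplitude $\sigma'\in[\sigma,K\sigma]$ makes the ladder $\delta$-close to*
$$\Psi_a\big(T-T_\sigma+\lambda^{-1}\log(\sigma'/\sigma)\big)\qquad\text{for }|T-T_\sigma|\le L .$$

*If $\ell(g)<0$, the same holds with the mirror image of $\Psi_a$.*

*Proof.* Constants below are independent of $\nu$, $\epsilon$ and $\sigma$.

*Step 1: no signal.* Uniqueness gives $u\equiv w$. In the $s$-component, the linearization of (4) at $\phi_{a',\nu}$ contracts $\mathcal B^{1/2}$ at rate $\nu$. These states therefore attract symmetric solutions within a radius independent of $a'\in[0,a]$.

Raise the bias in finitely many small smooth increments, waiting after each. The resulting solution stays near this family and ends arbitrarily close to $\phi_{a,\nu}$. Lemma 1 transfers this ramp to the ladder.

Let $Z_j^0$ be the lattice state $j$ steps after $T=0$, and put $\varrho_j=\|Z_j^0-z^*\|_*$. Lemmas 1 and 6(b) give
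$$\varrho_{j+1}\le(e^{-\nu/2}+C\varrho_j)\varrho_j+C\eta_0+o(1).$$
Choose the ramp, $\eta_0$ and $\epsilon_0$ so that $\varrho_0\le\nu^2$ and $C\eta_0+o(1)\le\nu^3/4$. Then $\varrho_j\le\nu^2$ for all $j$, which proves (i).

*Step 2: linear growth.* Let $Z_j$ be the state with the signal, and write
$$Z_j'=\partial_\sigma Z_j|_{\sigma=0}=\xi_je+Z_j'^\perp .$$
By (8) and Lemma 1, $\xi_1=e^\lambda\ell(g)+O(\nu)>0$ and $\|Z_1'\|_*\le C$.

Each later step multiplies $Z_j'$ by $J+O(\nu)$. By Lemma 6(a), the ratio $\kappa_j=\|Z_j'^\perp\|_*/\xi_j$ satisfies
$$\kappa_{j+1}\le\frac{\kappa_j+C\nu(1+\kappa_j)}{e^\lambda-C\nu(1+\kappa_j)} .$$
For small $\nu$, induction gives

$$
\kappa_j\le C(e^{-\lambda j/2}+\nu),\qquad \xi_{j+1}/\xi_j=e^{\lambda+O(\nu)}. \tag{14}
$$

*Step 3: nonlinear error.* We use the usual comparison of quadratic and linear growth (cf. [20]). The remainder $\mathcal E_j=Z_j-Z_j^0-\sigma Z_j'$ obeys $\|\mathcal E_1\|_*\le C\sigma^2$ and
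$$\|\mathcal E_{j+1}\|_*\le(e^\lambda+C\nu)\|\mathcal E_j\|_*+C\big(\sigma\xi_j+\|\mathcal E_j\|_*\big)^2 .$$
Since $\xi_{j+1}^2\ge e^{3\lambda/2}\xi_j^2$, induction gives $\|\mathcal E_j\|_*\le C(\sigma\xi_j)^2$ as long as $\sigma\xi_j$ is below a fixed constant.

Fix a small $\rho$, and choose $j$ with $\rho\le\sigma\xi_j\le e^{2\lambda}\rho$. If $\sigma_0$ is small, $j$ is large enough that $\kappa_j=O(\nu)$. For amplitude $\sigma'$, put $\rho'=\sigma'\xi_j$. Then

$$
Z_j=z^*+\rho'e+O(\rho^2+\nu). \tag{15}
$$

Let $T^{(j)}$ be the time after $j$ steps, and define $T_\sigma=T^{(j)}-\lambda^{-1}\log(\sigma\xi_j)$. The delay estimate follows from (14).

*Step 4: the waveform.* Start a second lattice solution at $T^{(j)}$, with the same drive, from the sample of $\Psi_a(\lambda^{-1}\log\rho')-\chi(a,0)$. By Lemma 1 and smooth dependence, it follows the translate of $\Psi_a$ in (ii) until $T_\sigma+L$, with error at most $C_\rho\nu$. By (9) and (15), it initially differs from the true solution by $O(\rho^2+\nu)$.

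In a fixed small ball around $z^*$, the step map has Lipschitz constant at most $e^{3\lambda/2}$. Reaching $T_\sigma+L$ takes $\lambda^{-1}\log(1/\rho)+O(1)$ steps. All but a bounded number of them occur in that ball. By induction on the steps, the two solutions therefore differ by at most
$$C\rho^{-3/2}(\rho^2+\nu).$$
Choose $\rho$ small, so that also $T^{(j)}<T_\sigma-L$, and then choose $\nu$ small. This proves (ii). For $\ell(g)<0$, replace $e_+$ by $-e_+$. ∎

The endpoint (7) is sharp. For $a<a_c$, the form $\mathcal B$ is coercive on both components. The proof of Lemma 6(b) then makes the whole step map a contraction near $z^*$, and a signal changes the state only by $O(\sigma)$.

Finally, place the output at distance $R$. Let $\mathcal O(T)$ be the largest value of $|u_n|$ or $|w_n|$ over $x_n\ge R$, during the driving period beginning at $T$, in units of $\alpha\epsilon$. In these units, the standing antisymmetric gap soliton $d=\sqrt\mu\operatorname{sech}(\sqrt\mu\,x)$ has amplitude $\sqrt\mu$.

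**Theorem 2.** *Fix $R,L,\delta>0$ and $K\ge1$. There are $a_1\in(a_c,1)$, a profile $b_{\rm off}$ and times $T_1,T_2$ with the following property. For $a\in(a_1,1)$ and $\ell(g)\ne0$, the parameters in Theorem 1 can be chosen so that, for every $\sigma\le\sigma_0$, the bias*
$$b_0(T)=a\,b_{\rm off}(T-T_\sigma-T_1),\qquad T\ge0,$$
*gives:*

*(i) $\mathcal O\le\operatorname{sech}R+\delta$ at all times up to $T_\sigma+T_2$, if there is no signal;*

*(ii) $\mathcal O\ge\sqrt\mu-\delta$ throughout a slow-time interval of length $L$ before $T_\sigma+T_2$, for every signal amplitude in $[\sigma,K\sigma]$.*

*Proof.* Take $b_{\rm off}$ from Lemma 4 with tolerance $\delta/2$. Apply Proposition 5 with $\sqrt{\mu'}>\sqrt\mu-\delta/2$ and $L_1=1+2\lambda^{-1}\log K$, where $\lambda$ is evaluated at $a=1$.

In case (A), choose $T_1>0$ after an interval of length $L$ on which $\sup_{x\ge R}m>\sqrt\mu-\delta/2$. In case (B), let $[T_1,T_1+L_1]$ be the interval provided there. In both cases, every switch-off of $\Psi_1$ starting in $[T_1,T_1+L_1]$ gives this strict inequality on some interval of length $L$.

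By compactness and continuous dependence, these intervals can be taken to end before a common time $T_2$. The inequalities survive uniformly small changes of the state, the bias and $\nu$. Since $\Psi_a\to\Psi_1$, they hold for $\Psi_a$ when $a$ is close to 1.

Apply Theorem 1 with a sufficiently small tolerance and a window reaching $T_\sigma+T_1$. For amplitude $\sigma'$, the switch-off starts at envelope time $T_1+\lambda^{-1}\log(\sigma'/\sigma)$, which lies in $[T_1,T_1+L_1]$. Lemma 1 carries the approximation through the remaining bounded time and gives (ii).

Without a signal, the ladder stays near the waves $\phi_{a'}\le\operatorname{sech}x$ until the switch-off, which it enters close to $(\phi_1,0)$. Lemmas 4 and 1 give (i). ∎

For a signal of amplitude $\sigma$, the input displacement is $2\sigma A_{\rm th}\|g\|_\infty$. The amplitude gain is therefore at least

$$
\frac{\beta(\sqrt\mu-\delta)}{2\sigma\|g\|_\infty}.
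$$

This tends to infinity as $\sigma\to0$, with the ladder, the bias level and the tolerance $\eta_0$ all fixed. Higher gain costs only a longer holding time, which grows like the logarithm of the gain. The response is also digital: apart from its delay, it retains only the sign of $\ell(g)$.

The results have four limits. They concern sufficiently weak coupling and damping, and we give no numerical values for $\epsilon_0$, $\eta_0$ or $a_1$. The chains are exactly identical, so in practice mismatch and counter-phase noise would act as signals and set the sensitivity floor. Theorem 2 needs a switch-off time matched to the chosen sensitivity and the given bias waveform, although it serves a dynamic range $K$ that can be prescribed freely. Finally, we prove that the emitted envelope pulse leaves the boundary without dispersing, but we do not identify it with a particular soliton.
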